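\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cl}[1]{\langle #1\rangle}
\DeclareMathOperator{\Csp}{CSP}
\DeclareMathOperator{\Qcsp}{QCSP}
\DeclareMathOperator{\mi}{mi}
\DeclareMathOperator{\mx}{mx}
\DeclareMathOperator{\lele}{ll}
\DeclareMathOperator{\lex}{lex}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}{Example}

\title[Quantified Temporal Constraints]{A Complexity Dichotomy for Quantified Temporal Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A temporal language is a finite set of relations that are first-order definable in $(\Q;<)$. Bodirsky and K\'ara determined the complexity of the constraint satisfaction problem of every such language. For the \emph{quantified} constraint satisfaction problem (QCSP), classifications have been obtained only for fragments, most recently for Ord-Horn languages.

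We prove that the QCSP of every temporal language is in P, NP-hard, or coNP-hard. The main algorithm solves polynomially many games over a two-element domain and combines their winning strategies in $\Q$ by taking a minimum. It applies in particular to all languages preserved by the operation $\mi$, which answers a question of Rydval, Semani\v{s}inov\'a, and Wrona. The classification also reveals a new class of tractable languages.
\end{abstract}

\maketitle

\section{Introduction}

Quantified constraint satisfaction problems ask whether a system of constraints can be satisfied when some of the variables are controlled by an adversary. They are much less well understood than ordinary constraint satisfaction problems (CSPs). Even over finite domains their complexity has not been classified, and unexpected complexity classes occur~\cite{ZM}. In this paper we separate the tractable from the hard problems for all constraints that speak about the order of points in time.

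A relation over $\Q$ is \emph{temporal} if it is first-order definable in $(\Q;<)$. Equivalently, membership of a tuple depends only on the relative order of its entries. A \emph{temporal language} $\Gamma$ is a finite set of temporal relations. Its \emph{dual} is obtained by reversing the order of $\Q$, which does not change the following problem.

\medskip
\noindent{\bf QCSP($\Gamma$)}\\
INSTANCE: A sentence $Q_1x_1\cdots Q_nx_n\,\psi$, where $Q_i\in\{\forall,\exists\}$ and $\psi$ is a conjunction of atomic formulas over $\Gamma\cup\{=\}$.\\
QUESTION: Is the sentence true in $\Q$?
\medskip

The restriction to existential quantifiers is $\Csp(\Gamma)$. Universal quantifiers can change the complexity drastically. For example, the relation $x=y\Rightarrow y=z$ has a trivial CSP and a PSPACE-complete QCSP~\cite{ZMW}.

Bodirsky and K\'ara~\cite{BK} described the tractable temporal CSPs by four binary operations. Order each of the following sets of keys lexicographically, and let the value of the operation on $(a,b)$ be the image of the key under an order embedding into $\Q$.
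\begin{itemize}
\item For $\min$, the key is $\min(a,b)$.
\item For $\mi$, the key is $(\min(a,b),c)$, where $c=0,1,2$ for $a=b$, $a>b$, $a<b$, respectively.
\item For $\mx$, the key is $(\min(a,b),c)$, where $c=0$ if $a\ne b$ and $c=1$ if $a=b$.
\item For $\lele$, the key is $(0,a,b)$ if $a\le 0$ and $(1,b,a)$ if $a>0$.
\end{itemize}
An operation \emph{preserves} a relation if applying it componentwise to tuples of the relation gives a tuple of the relation.

\begin{theorem}[Bodirsky and K\'ara~\cite{BK}]\label{thm:bk}
Let $\Gamma$ be a temporal language. If $\Gamma$ or its dual is preserved by $\min$, $\mi$, $\mx$, $\lele$, or a constant operation, then $\Csp(\Gamma)$ is in P. Otherwise $\Csp(\Gamma)$ is NP-complete.
\end{theorem}

The corresponding problem for the QCSP has been approached one fragment at a time. Equality languages were classified in~\cite{BC,ZMW}, positive languages in~\cite{CW1,CW2}, and languages closed under duality in~\cite{Wrona}. Polynomial-time algorithms are known for guarded Ord-Horn languages~\cite{GOH} and for languages preserved by $\min$ or $\mx$~\cite{BCW}. The most recent step that we know of is the dichotomy for Ord-Horn languages by Rydval, Semani\v{s}inov\'a, and Wrona~\cite{RSW}. They leave open the case of $\mi$, represented by the relation $x\ne y\vee x\ge z\vee x>w$. Our main result covers all temporal languages.

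\begin{theorem}\label{thm:main}
For every temporal language $\Gamma$, the problem $\Qcsp(\Gamma)$ is in P, NP-hard, or coNP-hard. It is in P whenever $\Gamma$ or its dual is preserved by $\min$, $\mi$, or $\mx$.
\end{theorem}

Our algorithm bears some resemblance to the method of Bodirsky, Macpherson, and Thapper~\cite{BMT} for CSPs with a semi-lattice polymorphism. They replace the infinite template by a finite sample and run a finite-domain algorithm on it. The output need not be a solution in the sample, but a polymorphism such as $\min$ turns it into a solution in the template. Mottet and Zhuk have since used sampling to solve the tractable temporal CSPs (see~\cite{Zhuk}).

For quantified formulas the method cannot be used as it stands, since $\forall x\exists y\,(x<y)$ fails in every finite sample. Our algorithm repeatedly distinguishes just one value from the values above it. This gives polynomially many Boolean games. None of them is a faithful copy of the game over $\Q$. However, their winning strategies can be placed at suitable heights in $\Q$, and the pointwise minimum of these strategies is then winning.

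Several other ingredients have predecessors. Removing minimal sets of variables, and contracting forced equalities, come from the CSP algorithms in~\cite{BK,BKll}. A separate test for each universal variable appears in~\cite{BCW}. Hardness proofs in which the adversary chooses between two earlier values appear in~\cite{BC,RSW}. The classification uses the results on positive and on Ord-Horn languages as black boxes.

\subsection*{Overview}
Section~\ref{sect:alg} presents the algorithm and proves it correct for two classes of languages. The first contains the languages preserved by $\min$, $\mi$, or $\mx$. The second consists of certain languages preserved by $\lele$, which we call \emph{tame}. Section~\ref{sect:class} shows that, up to duality, every remaining language is Ord-Horn or has a hard QCSP. Section~\ref{sect:ex} gives examples on both sides of the new border.

\section{Algorithm}\label{sect:alg}

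We index the coordinates of a relation by a finite set $S$ of variables, and write $R\subseteq\Q^S$. A \emph{$\Gamma$-constraint} is a relation defined by one atomic formula over $\Gamma\cup\{=\}$, in which variables may be repeated.

A \emph{level} of a tuple $t\in\Q^S$ is a non-empty set of the form $\{x\mid t(x)=a\}$. The \emph{upper set} of this level, and of each of its elements, is $\{x\mid t(x)\ge a\}$. The \emph{min-set} of $t$ on a non-empty set $U\subseteq S$ is the lowest level of $t|_U$. For $R\subseteq\Q^S$ and $U\subseteq S$, let $\cM(R,U)$ consist of $\emptyset$ and the min-sets on $U$ of the tuples of $R$. Clearly,
\begin{equation}\label{eq:mono}
A\in\cM(R,U)\text{ and }U'\subseteq U\quad\text{imply}\quad A\cap U'\in\cM(R,U').
\end{equation}

We say that $R$ \emph{admits} a level $A$ with upper set $U$ if $A\in\cM(R,U)$, and that $R$ admits $t$ if it admits all levels of $t$. A relation admits each of its own tuples. It is \emph{level-determined} if it admits no others. The language $\Gamma$ has \emph{tractable min-sets} if one of the operations union, intersection, and symmetric difference preserves $\cM(R,U)$ for all $\Gamma$-constraints $R$ and all $U$.

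\begin{lemma}\label{lem:ops}
If $\Gamma$ is preserved by $f\in\{\min,\mi,\mx\}$, then all $\Gamma$-constraints are level-determined and $\Gamma$ has tractable min-sets.
\end{lemma}

\begin{proof}
Suppose that the constraint $R$ admits $t$, whose levels are $A_1,\dots,A_k$ in increasing order. We show by induction that some tuple of $R$ has $A_1,\dots,A_j$ as its lowest levels. Let $s\in R$ do this for $j-1$, and let $r\in R$ have min-set $A_j$ on the upper set $U$ of $A_j$. After applying automorphisms of $(\Q;<)$, we may assume that $s$ is negative outside $U$ and greater than $1$ on $U$, and that $r$ has values in $[0,1]$. Then $f(s,r)$ is as required. The case $j=k$ gives $t\in R$.

Now let $s,r\in R$ have min-sets $A,B$ on some set $U$, and shift both tuples so that their minimum on $U$ is $0$. The min-set of $f(s,r)$ on $U$ is $A\cup B$ for $\min$, it is $A\cap B$ for $\mi$, and it is $A\mathbin{\triangle}B$ for $\mx$, provided that the respective set is non-empty.
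\end{proof}

Fix an instance $\Phi=Q_1x_1\cdots Q_nx_n\,\psi$ with variable set $V$. The words `first', `before', and `after' refer to the order of quantification. We view $\Phi$ as a game in which Eve assigns the existential and Adam the universal variables, and we call the resulting $t\in\Q^V$ a \emph{play}. For $U\subseteq V$ put
\[
\cM(U)=\{A\subseteq U\mid A\cap S\in\cM(R,U\cap S)\text{ for each constraint }R\subseteq\Q^S\text{ of }\psi\}.
\]
These families also satisfy~\eqref{eq:mono}. A play is \emph{admitted} if every constraint $R\subseteq\Q^S$ admits its restriction to $S$. Equivalently, each of its levels belongs to $\cM(U)$, where $U$ is the upper set of the level.

For $x\in U$, the Boolean game $G(U,x)$ is played on the variables of $U$. The variables before $x$ receive the value $0$, and $x$ receives the value $1$. The later variables are assigned in order by their owners. Eve wins if the set of variables with value $1$ belongs to $\cM(U)$. We call $x$ \emph{safe in $U$} if she has a winning strategy.

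If $x$ is safe in $U$ and $x\in U'\subseteq U$, then $x$ is safe in $U'$: Eve simulates $G(U,x)$, with the missing universal variables set to $0$, and applies~\eqref{eq:mono}. If $\Gamma$ has tractable min-sets, then $G(U,x)$ is a quantified dual Horn, Horn, or affine formula. Its winner can then be found in polynomial time~\cite{Schaefer,CKS}, so the procedure in Figure~\ref{fig:alg} runs in polynomial time.

\begin{figure}[ht]
\begin{center}
\small
\fbox{\begin{tabular}{l}
Peel$(U,i)$\\
\hspace{.5cm}while some existential $x_j\in U$ with $j>i$ is safe in $U$ do\\
\hspace{1cm}remove the last such variable from $U$\\
\hspace{.5cm}return $U$\\[2mm]
Levels$(\Phi)$\\
\hspace{.5cm}for each universal variable $x_i$ do\\
\hspace{1cm}$U_i:=\text{Peel}(V,i)$\\
\hspace{1cm}if $x_i$ is not safe in $U_i$ then reject\\
\hspace{.5cm}$U:=\text{Peel}(V,0)$\\
\hspace{.5cm}while $U\ne\emptyset$ do\\
\hspace{1cm}let $x$ be the first variable of $U$\\
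\hspace{1cm}if $x$ is existential then reject\\
\hspace{1cm}$U:=\text{Peel}(U\setminus\{x\},0)$\\
\hspace{.5cm}accept
\end{tabular}}
\end{center}
\caption{Reduction of a quantified temporal formula to Boolean games.}\label{fig:alg}
\end{figure}

\begin{theorem}\label{thm:levels}
The procedure {\rm Levels} accepts $\Phi$ if and only if Eve can force the play to be admitted.
\end{theorem}

\begin{proof}
Suppose that the procedure rejects. Let $(U,x)$ be $(U_i,x_i)$ if it rejects in the first loop, and the current pair $(U,x)$ otherwise. In both cases neither $x$ nor any existential variable after $x$ is safe in $U$, and $U$ contains all universal variables after $x$.

Adam plays arbitrarily before $x$. If $x$ is universal, he gives it a value below all earlier values. If $x$ is existential, then it has no predecessor in $U$. From now on let $m$ be the least value given so far to a variable of $U$, and let $y$ be the first variable of $U$ with this value. Adam follows a winning strategy for $G(U,y)$, where $1$ stands for the value $m$ and $0$ for any larger value. If Eve gives a variable of $U$ a value below $m$, then this variable becomes the new $y$, and he starts afresh. Thus $y$ is always $x$ or a later existential variable, and is not safe in $U$. At the end, the min-set of the play on $U$ is not in $\cM(U)$. By~\eqref{eq:mono}, the play is not admitted.

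Now suppose that the procedure accepts. Its computation consists of \emph{runs}, one for each universal variable and a final one. Each run starts with $V$ and removes variables one at a time. Each removal of an existential variable $y$ from the current set $U$ gives a \emph{stage} $(U,y)$ of the run. In addition, $(U_i,x_i)$ is the last stage of the run for $x_i$. Stages of different runs are regarded as different. In every stage $(U,y)$, the variable $y$ is safe in $U$.

Each stage $(U,y)$ receives a \emph{height} in $\Q$ when it is the turn of $y$. The height of $(U_i,x_i)$ is the value that Adam gives to $x_i$. Eve chooses the other heights, each different from all previous ones, subject to two requirements:
\begin{itemize}
\item heights increase strictly along each run;
\item in the final run, the height of a stage exceeds the values of all universal variables removed before that stage.
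\end{itemize}
The variable $x_i$ precedes all variables removed in its run, and a universal variable removed in the final run precedes all variables removed after it. Hence the relevant moves of Adam are known in time. The requirements are transitive, so every new height only has to lie in a non-empty open interval.

A stage is \emph{active} if its height differs from all previous heights. For each active stage $(U,y)$, Eve simulates a winning strategy for $G(U,y)$, reading a move of Adam as $1$ if it equals the height of the stage and as $0$ otherwise. She gives an existential variable $v$ the \emph{minimum of the heights of those active stages whose simulation assigns $1$ to $v$}. There is such a stage, since $v$ is removed in the final run.

Let $t$ be the resulting play. For each stage $(U,y)$, active or not, of height $h$, we have
\begin{equation}\label{eq:upper}
\{x\mid t(x)\ge h\}\subseteq U.
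\end{equation}
Indeed, an existential variable outside $U$ has an earlier stage in the same run, and its value is at most the height of that stage. A universal variable outside $U$ is covered by the second requirement.

Let $A$ be a level of $t$ with value $h$ and upper set $U'$. Exactly one active stage $(U,y)$ has height $h$, and no variable before $y$ has value $h$. Let $B\in\cM(U)$ be the outcome of the simulation for this stage. By~\eqref{eq:upper} we have $U'\subseteq U$. A universal variable lies in $B$ if and only if its value is $h$. An existential variable of value $h$ lies in $B$, and an existential variable in $B$ has value at most $h$. Thus $A=B\cap U'$, and this set belongs to $\cM(U')$.
\end{proof}

Together with Lemma~\ref{lem:ops}, the following consequence proves the second sentence of Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:levels}
If all $\Gamma$-constraints are level-determined and $\Gamma$ has tractable min-sets, then $\Qcsp(\Gamma)$ is in P.
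\end{corollary}

We turn to relations $R$ preserved by $\lele$, which need not be level-determined. Write $\lex(s,r)$ for a tuple that orders the variables according to $s$ and breaks ties according to $r$. By shifting $s$ below $0$ we see that $s,r\in R$ implies $\lex(s,r)\in R$. This has two consequences. First, each family $\cM(R,U)$ is closed under intersection. Second, if $R$ is non-empty and implies no equality between distinct variables, then it contains an injective tuple.

For any tuple $t$, let $R_t$ be the set of those tuples of $R$ that are constant on each level of $t$. Note that $R_t=R$ when $t$ is injective.

\begin{lemma}\label{lem:ll}
Let $R$ be preserved by $\lele$. If $R_t$ admits the lowest $j\ge1$ levels of $t$, then these are the lowest $j$ levels, in the same order, of some tuple of $R_t$. In particular, $t\in R$ if and only if $R_t$ admits $t$.
\end{lemma}

\begin{proof}
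The case $j=1$ holds by definition. Let $s\in R_t$ be as required for $j-1$. Let $A$ be the $j$-th level of $t$, with upper set $U$, and let $r\in R_t$ have min-set $A$ on $U$. Shift $s$ so that it is positive exactly on $U$. Since $s$ and $r$ are constant on the levels of $t$, the tuple $\lele(s,r)\in R_t$ is as required for $j$.
\end{proof}

We say that $t$ is a \emph{tie at $u$} for $R$ if the level of $u$ has at least two elements, and both tuples obtained from $t$ by moving $t(u)$ slightly up or slightly down belong to $R$.

\begin{definition}\label{def:tame}
A language $\Gamma$ is \emph{tame} if it is preserved by $\lele$ and every $\Gamma$-constraint $R$ has the following properties.
\begin{enumerate}
\item[(T1)] If $t\notin R$ is a tie at $u$ and $R_t\ne\emptyset$, then the lowest level of $t$ that $R_t$ does not admit is the level of $u$.
\item[(T2)] If $A$ is contained in a member of $\cM(R,U)$, and $\{a\}\in\cM(R,U)$ for all $a\in A$, then $A\in\cM(R,U)$.
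\end{enumerate}
\end{definition}

Both properties concern only order types, so tameness can be checked effectively.

\begin{theorem}\label{thm:tame}
If $\Gamma$ is tame, then $\Qcsp(\Gamma)$ is in P.
\end{theorem}

\begin{proof}
The algorithm has three steps.
\begin{enumerate}
\item Reject if $\psi$ is unsatisfiable. While $\psi$ implies $x=y$ for some $x$ before $y$, reject if $y$ is universal, and otherwise replace $y$ by $x$.
\item Consider each constraint $R\subseteq\Q^S$, and each partition of $S$ in which every variable that is not first in its class is universal. Reject if no tuple of $R$ is constant on all classes.
\item Run Levels.
\end{enumerate}
Step~(1) takes polynomial time by Theorem~\ref{thm:bk}, because $\lele$ preserves $\ne$. It does not change the truth value, and afterwards $\psi$ has an injective solution $g$. A rejection in Step~(2) is correct because Adam can enforce the partition. Step~(3) takes polynomial time because the min-sets are closed under intersection, and a rejection there is correct by Theorem~\ref{thm:levels}. So assume that the algorithm accepts.

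Call $x\in U$ \emph{free in $U$} if $\{x\}\cup H\in\cM(U)$ for every set $H\subseteq U$ of universal variables after $x$. This means that Eve wins $G(U,x)$ by always playing $0$. Freeness passes to subsets of $U$ that contain $x$.

\emph{Claim: in every stage $(U,y)$, the variable $y$ is free in $U$.}

No existential variable after $y$ is safe in $U$, and all universal variables after $y$ lie in $U$. Let $x_j$ be one of the latter. Then $U\subseteq U_j$, since otherwise the first element of $U$ to be removed in the run for $x_j$ would be safe in $U$. Hence $x_j$ is safe in $U$.

Let $x$ range over $y$ and the universal variables after $y$. We show that $x$ is free in $U$, by induction starting from the last such variable. Let $C$ be the least member of $\cM(U)$ that contains $x$. Since Adam may always play $0$ in $G(U,x)$, the set $C$ consists of $x$ and existential variables after $x$. Let $w$ be the element of $C$ on which $g$ is least. Breaking ties by $g$ in each constraint shows that $\{w\}\in\cM(U)$.

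Let $H$ be a set of universal variables after $w$. By induction, $\{u\}\in\cM(U)$ for all $u\in H$. If Adam plays $1$ exactly on $H$ in $G(U,x)$, then Eve can reach a member of $\cM(U)$ that contains $x$ and $H$, and hence also $w$. Applying (T2) to each constraint gives $\{w\}\cup H\in\cM(U)$. So $w$ is free, and in particular safe, in $U$. This forces $w=x$ and proves the claim.

Let Eve use the strategy from the proof of Theorem~\ref{thm:levels}, always playing $0$ in the simulations. Then the value of each variable is the height of one of its own stages. By the claim and~\eqref{eq:upper}, every resulting play $t$ is \emph{good} in the following sense:
\begin{itemize}
\item the value of each existential variable differs from the values of all earlier variables;
\item each variable is free in its upper set.
\end{itemize}
A level of a good tuple consists of one variable followed by universal variables, so good tuples are admitted. Moving one variable of a non-singleton level slightly up or down enlarges no upper set, and therefore preserves goodness.

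We show that every good tuple satisfies $\psi$, by downward induction on its number of levels. Let $R\subseteq\Q^S$ be a constraint, let $t$ be the restriction of a good tuple to $S$, and suppose that $t\notin R$. Step~(2) gives $R_t\ne\emptyset$. Since $R$ admits $t$, Lemma~\ref{lem:ll} shows that $t$ is not injective. By induction, $t$ is a tie at every variable in a non-singleton level. So by (T1) there is only one such level $A$, and $R_t$ does not admit it. But $R$ admits $A$, and a tuple witnessing this is constant on $A$ and hence lies in $R_t$. This is a contradiction.
\end{proof}

\section{Classification}\label{sect:class}

A relation is \emph{Ord-Horn} if it is defined by a conjunction of clauses
\[
x_1\ne y_1\vee\dots\vee x_k\ne y_k\vee x\ge y,
\]
where $k\ge0$ and the last disjunct may be omitted. A language is Ord-Horn if all its relations are. The aim of this section is the following theorem.

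\begin{theorem}\label{thm:class}
Let $\Gamma$ be a temporal language. After possibly replacing $\Gamma$ by its dual, at least one of the following holds.
\begin{enumerate}
\item All $\Gamma$-constraints are level-determined, and $\Gamma$ has tractable min-sets.
\item $\Gamma$ is tame.
\item $\Gamma$ is Ord-Horn.
\item $\Qcsp(\Gamma)$ is NP-hard or coNP-hard.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} follows by Corollary~\ref{cor:levels}, Theorem~\ref{thm:tame}, and Theorem~\ref{thm:oh} below. The proof of Theorem~\ref{thm:class} proceeds from the general case to more special ones. Section~\ref{ssect:red} reduces the problem to languages preserved by $\lele$. Section~\ref{ssect:M} shows that such a language is Ord-Horn or defines $x>y\vee x>z$. Sections~\ref{ssect:ties} and~\ref{ssect:last} deal with (T1) and (T2), respectively.

\subsection{Preliminaries}
Let $\cl\Gamma$ be the set of relations definable over $\Gamma\cup\{=\}$ using $\wedge$, $\exists$, and $\forall$. It is closed under projections and under identification of variables. Adding finitely many relations of $\cl\Gamma$ to $\Gamma$ does not change the complexity of the QCSP, since their definitions can be substituted into an instance.

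A surjective operation that preserves $\Gamma$ also preserves $\cl\Gamma$~\cite{BBCJK}. The keys for $\lele$ form a countable dense order without endpoints, so $\lele$ may be chosen surjective. Hence, if $\lele$ preserves $\Gamma$, then it preserves $\cl\Gamma$.

A relation is \emph{positive} if it can be defined from $\le$ using $\wedge$ and $\vee$. Equivalently, it is closed under merging two adjacent levels of a tuple. We use the following two results.

\begin{theorem}[Charatonik and Wrona~\cite{CW1,CW2}]\label{thm:pos}
If all relations of $\Gamma$ are positive, and $\Gamma$ is preserved by neither $\min$ nor $\max$, then $\Qcsp(\Gamma)$ is NP-hard.
\end{theorem}

\begin{theorem}[Rydval, Semani\v{s}inov\'a, and Wrona~\cite{RSW}]\label{thm:oh}
If $\Gamma$ is Ord-Horn, then $\Qcsp(\Gamma)$ is in P or coNP-hard.
\end{theorem}

Three ternary relations play a special role:
\[
M(x,y,z):\ x>y\vee x>z,\qquad L(x,u,q):\ x\ne u\vee q>x,\qquad E(x,u,q):\ x\ne u\vee q\le x.
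\]
All our coNP-hardness results come from the next lemma.

\begin{lemma}\label{lem:hard}
Suppose that $\cl\Gamma$ contains $<$. Then $\Qcsp(\Gamma)$ is coNP-hard in each of the following cases.
\begin{enumerate}
\item[(a)] $\cl\Gamma$ contains a relation $C(x,u,p,q)$ that implies $x\ne u\vee p<q$, and that is equivalent to this formula whenever $p,q>\max(x,u)$. The same conclusion holds with $p,q<\min(x,u)$ in place of the last condition.
\item[(b)] $\cl\Gamma$ contains $L$ and $M$.
\item[(c)] $\cl\Gamma$ contains $E$ and a relation $D(\bar c,u,u')$ that, for strictly increasing $\bar c$, is equivalent to $u\ne a\vee u'\ne b$. Here $a$ and $b$ are two fixed, distinct variables of $\bar c$.
\end{enumerate}
\end{lemma}

\begin{proof}
It is NP-complete to decide satisfiability of a CNF formula in which each clause has only positive or only negative literals~\cite{GJ}. Take such a formula with $n$ variables and $m$ clauses, among them clauses of both kinds. Our sentence begins by existentially quantifying two values $a<b$, or the strictly increasing tuple $\bar c$ in case~(c). It continues with $\forall u_1\cdots\forall u_n$, and all further variables are existential.

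Let $e_j$ be $a$ if clause $j$ is positive, and $b$ otherwise. We say that clause $j$ is \emph{hit} if $u_i=e_j$ for some variable $i$ of the clause. Adam can hit all clauses if and only if the formula is satisfiable. So it suffices to give constraints that Eve can satisfy exactly when some clause is not hit.

(a) Impose $C(e_j,u_i,p_j,p_{j+1})$ for each variable $i$ of each clause $j$, with indices modulo $m$. If all clauses are hit, these constraints imply $p_1<\dots<p_m<p_1$. If clause $j$ is not hit, Eve chooses $p_{j+1}<p_{j+2}<\dots<p_j$, all above (respectively, below) $a,b,u_1,\dots,u_n$.

(b) Impose $L(e_j,u_i,q_j)$ for each variable $i$ of each clause $j$. Also impose $a>\min(q_1,\dots,q_m)$, which is defined by a chain of copies of $M$. If all clauses are hit, then all $q_j$ exceed $a$, which is impossible. Otherwise Eve puts $q_j$ below $a$ for one clause $j$ that is not hit, and all other $q_k$ above $b$.

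(c) The formula $E(x,x,q)$ defines $q\le x$. Let $1,\dots,k$ be the positive clauses. For $j\le k$, impose $y_j\ge a$ and $E(a,u_i,y_j)$ for each variable $i$ of clause $j$. Let $z_1$ be $y_1$, and for $2\le j\le k$ impose $z_j\ge a$ and $E(z_{j-1},y_j,z_j)$. If all positive clauses are hit, then $z_k=a$ is forced. In any case Eve satisfies these constraints by setting $y_j=a$ if clause $j$ is hit, $y_j=a+1$ if it is not, and $z_j=\max(y_1,\dots,y_j)$. This gives $z_k\ne a$ if some positive clause is not hit. Treat the negative clauses in the same way, with $b$ in place of $a$ and with last variable $z'$. Finally, impose $D(\bar c,z_k,z')$.
\end{proof}

\subsection{Reduction to Languages Preserved by ll}\label{ssect:red}

A constant operation makes the CSP trivial, but does not help with the QCSP. The main work in this subsection is to dispose of languages preserved by a constant.

\begin{proposition}\label{prop:red}
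Suppose that $\Qcsp(\Gamma)$ is not NP-hard. After possibly passing to the dual, either $\Gamma$ is preserved by $\min$, $\mi$, or $\mx$, or else $\Gamma$ is preserved by $\lele$ and $\cl\Gamma$ contains $<$ or $\ne$.
\end{proposition}

\begin{proof}
If $\cl\Gamma$ contains $<$ or $\ne$, add this relation to $\Gamma$ and apply Theorem~\ref{thm:bk}. So assume that it contains neither.

\emph{Case 1: $\cl\Gamma$ contains $\le$.} By Theorem~\ref{thm:pos} it suffices to show that all relations of $\Gamma$ are positive. Suppose not. After identifying variables, we obtain $R(x_1,\dots,x_k)\in\cl\Gamma$ that contains the strictly increasing tuples, but not the tuples obtained from them by merging $x_i$ and $x_{i+1}$. Consider the formula
\[
\forall y_{i+2}\exists x_{i+2}\cdots\forall y_k\exists x_k\ \forall y_{i-1}\exists x_{i-1}\cdots\forall y_1\exists x_1\Big(R\wedge x_i\le x_{i+1}\wedge\bigwedge_{j>i+1}y_j\le x_j\wedge\bigwedge_{j<i}x_j\le y_j\Big).
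\]
If $x_i<x_{i+1}$, then Eve wins by making the tuple strictly increasing. If $x_i=x_{i+1}$, then Adam wins by forcing $x_j<x_{j+1}$ for all $j\ne i$. So the formula defines $<$, a contradiction.

\emph{Case 2: $\cl\Gamma$ does not contain $\le$.} Call a relation \emph{trivial} if it is empty or defined by a conjunction of equalities. All binary relations in $\cl\Gamma$ are now trivial. It follows that every non-empty relation of $\Gamma$ contains the constant tuples. For otherwise, take a tuple with the fewest levels and identify the variables in each level. The resulting relation has only injective tuples, and it has a non-trivial binary projection.

Trivial relations are preserved by $\min$. So we may choose a non-trivial $R\in\cl\Gamma$ of least arity $k\ge3$. Every relation obtained from $R$ by identifying two variables is trivial. Moreover, $R$ implies no equality between distinct variables, so all its proper projections are full.

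Suppose first that $R$ is positive. By Theorem~\ref{thm:pos} and duality we may assume that $\min$ preserves $R$. The set $B=R\cap\{0,1\}^k$ contains the constant tuples and is closed under $\min$. It is closed under complement, because binary relations in $\cl\Gamma$ are trivial. It separates the coordinates, because $R$ is positive and implies no equality. Hence $B=\{0,1\}^k$. Every tuple of $\Q^k$ is a minimum of tuples with at most two levels, so $R$ is full, a contradiction.

Thus some $t\in R$ leaves $R$ when two adjacent levels are merged. The tuple $t$ is injective, since identifications of $R$ are trivial. Let $x,y$ be the merged variables. Identifying them gives a trivial relation that is neither empty nor full. So $R$ implies $x=y\Rightarrow p=q$ for some pair $\{p,q\}\ne\{x,y\}$ of distinct variables. The projection of $R$ to $\{x,y,p,q\}$ is not full, so these are all the variables, and $k\le4$.

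Suppose that $k=4$. The identification $x=p$ does not give the full relation, since adding $x=y$ would force $q=x$. It implies neither $x=y$ nor $x=q$, because ternary projections are full. Hence it implies $y=q$. It follows that the identification $p=q$ does not give the full relation either. It implies neither $x=p$ nor $y=p$, and hence implies $x=y$. Now consider
\[
\exists p,q\,\big(R(x,y,p,q)\wedge R(x,y',p,q)\big).
\]
This ternary relation implies $x=y\Rightarrow x=y'$, and contains an injective tuple, obtained by perturbing $t(y)$. So it is non-trivial, contrary to the choice of $k$.

Hence $R$ has three variables $x,y,z$. Call a pair of them \emph{forcing} if equality of the pair implies that all three are equal. The pair $\{x,y\}$ is forcing. If a pair is not forcing, then $R$ contains all tuples in which that pair is equal. Since $x$ and $y$ are adjacent in $t$, we may assume, by symmetry and duality, that $R$ contains the tuples with $x<y<z$. We need the following observation.

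\begin{itemize}
\item[$(*)$] The variable outside a forcing pair is not both lowest in some injective tuple of $R$ and highest in another.
\end{itemize}
Suppose otherwise. By permuting the arguments of $R$ we get $R_1(a,b,c)$, containing the tuples with $c<a<b$, and $R_2(a,b,c)$, containing those with $a<b<c$, such that $\{a,b\}$ is forcing in both. The formula $\forall w\exists p,q\,(R_1(a,b,p)\wedge R_1(a,b,q)\wedge R_2(p,q,w))$ holds for $a<b$ and fails for $a=b$. So it defines a non-trivial binary relation, which proves~$(*)$.

By $(*)$, the relation $R$ implies $z\ge\min(x,y)$. The pair $\{y,z\}$ is not forcing. For if it were, then $x$ would never be highest in an injective tuple, so all injective tuples would have $x<z$. All other tuples would have $x=z$, and the projection to $x,z$ would not be full.

Suppose that $\{x,z\}$ is not forcing either. Then $R$ contains all tuples with $z\in\{x,y\}$. The CSP of the Boolean relation $z\in\{x,y\}$ with the constants $0$ and $1$ is NP-hard~\cite{Schaefer}, since this relation is not Horn, dual Horn, bijunctive, or affine. In an instance of that problem, replace the relation by $R$ and the constants by variables $a,b$. Add $R(a,b,v)$ for every other variable $v$, and use the prefix $\forall a\forall b\exists\bar v$. A Boolean solution gives a winning strategy. Conversely, in a solution with $a<b$ all values are at least $a$, and mapping $a$ to $0$ and larger values to $1$ gives a Boolean solution. So $\Qcsp(\Gamma)$ is NP-hard, a contradiction.

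Therefore $\{x,z\}$ is forcing, and each tuple of $R$ is injective or has $y=z$. Some tuple has $z<y$, and it must have $x<z<y$. By $(*)$, the variable $y$ is never lowest in an injective tuple. We conclude that $R$ is the relation
\[
y=z\ \vee\ x<\min(y,z).
\]
This gives a reduction from $\Csp(\Gamma\cup\{<\})$ to $\Qcsp(\Gamma)$. Use the prefix $\forall b\forall c\exists\bar v$, add $R(v,b,c)$ for each variable $v$ of the instance, and replace each constraint $v<v'$ by $R(v,v',b)$. For $b\ne c$ we obtain the original instance, restricted to values below $\min(b,c)$. For $b=c$ the constant assignment $b$ is a solution, unless the instance uses an empty relation.

By Theorem~\ref{thm:bk}, $\Gamma$ or its dual is preserved by $\min$, $\mi$, $\mx$, or $\lele$. In the last case, $R$ would be closed under $\lex$. But $\lex$ applied to tuples with $y=z<x$ and with $x<y<z$ gives a tuple with $y<z<x$, which is not in $R$.
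\end{proof}

\subsection{Languages That Are Not Ord-Horn}\label{ssect:M}

From now on, $\Gamma$ is preserved by $\lele$.

\begin{lemma}\label{lem:order}
Suppose that $R\in\cl\Gamma$ contains some, but not all, injective tuples. Then $\cl\Gamma$ contains $<$ or $\le$. If $R$ also contains the constant tuples, then $\cl\Gamma$ contains $\le$.
\end{lemma}

\begin{proof}
After projecting, we may assume that every proper projection of $R\subseteq\Q^S$ contains all injective tuples. By Lemma~\ref{lem:ll}, membership of an injective tuple in $R$ then depends only on which variable is lowest. So there are $w,x\in S$ such that $R$ contains all injective tuples with $w$ lowest and none with $x$ lowest.

Take variables $w,v_1,\dots,v_{|S|-1}$. For each $i$, impose a copy of $R$ with $w$ in position $w$, with $v_i$ in position $x$, and with the other $v_j$ in the remaining positions. The injective solutions of this conjunction are exactly the injective tuples with $w$ lowest. Let $g$ be one of them. For any solution $s$, the tuple $\lex(s,g)$ is an injective solution, so $s(w)\le s(v_1)$. The projection to $w,v_1$ is therefore $<$ or $\le$, and it is $\le$ if $R$ contains the constant tuples.
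\end{proof}

\begin{proposition}\label{prop:M}
If $\Gamma$ is not Ord-Horn and $\cl\Gamma$ contains $<$ or $\ne$, then $\cl\Gamma$ contains $<$ and $M$.
\end{proposition}

\begin{proof}
There are $R\in\Gamma$ and $t\notin R$ such that $t$ satisfies all Ord-Horn clauses that hold on $R$. Identify the variables within each level of $t$, and keep the names $R$ and $t$. Now $t$ is injective, $R$ is non-empty, and $t$ satisfies every inequality $x\ge y$ implied by $R$. In particular $R$ implies no equality, so it contains an injective tuple $g$. By Lemma~\ref{lem:order} and the hypothesis, $\cl\Gamma$ contains $<$.

By Lemma~\ref{lem:ll}, some level $\{z\}$ of $t$ is not admitted by $R$. Choose a minimal subset $U$ of its upper set with $z\in U$ and $\{z\}\notin\cM(R,U)$. Then $|U|\ge3$, since for $U=\{z,w\}$ the relation $R$ would imply $z\ge w$. For each $w\in U\setminus\{z\}$, some tuple of $R$ has min-set $\{z\}$ on $U\setminus\{w\}$. Breaking its ties by $g$, we get an injective tuple of $R$ in which $w$ and $z$ are the lowest two variables of $U$, in this order.

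Pick distinct $w_1,w_2\in U\setminus\{z\}$, and existentially quantify all variables of $R$ in
\[
R\ \wedge\ z<x\ \wedge\ y_1<w_1\ \wedge\ y_2<w_2\ \wedge\bigwedge_{w\in U\setminus\{z,w_1,w_2\}}z<w.
\]
The conjunction implies $z\ge\min(w_1,w_2)$, and hence $M(x,y_1,y_2)$. Conversely, if $x>y_i$, take the injective tuple above for $w=w_i$. Place $w_i$ and $z$ between $y_i$ and $x$, and the rest of $U$ above $x,y_1,y_2$. So the formula defines $M$.
\end{proof}

\subsection{Ties}\label{ssect:ties}

For the rest of the section we assume that $\Gamma$ is preserved by $\lele$, that $\cl\Gamma$ contains $<$ and $M$, and that $\Qcsp(\Gamma)$ is not coNP-hard.

\begin{proposition}\label{prop:T1}
Every $R\in\cl\Gamma$ satisfies {\rm (T1)}.
\end{proposition}

\begin{proof}
Let $t$ be a tie at $u$ that violates (T1). Identify the variables within each level of $t$, except that $u$ is kept apart. Then the only non-singleton level of $t$ is $\{x,u\}$, for some $x$, and $R_t$ consists of the tuples of $R$ with $x=u$. The two perturbations $t^+,t^-\in R$ of $t$ are injective, and $x,u$ are adjacent in both.

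Let $\{z\}$ be the lowest level of $t$ that $R_t$ does not admit, and let $U$ be its upper set. Every tuple of $R_t$ satisfies $w\le z$ for some $w\in U\setminus\{z,u\}$. Define $C(x,u,p,q)$ by existentially quantifying all other variables in
\[
R\ \wedge\ z<q\ \wedge\bigwedge_{w\in U\setminus\{z,u\}}p<w.
\]
Then $C$ implies $x\ne u\vee p<q$. We distinguish three cases.

\emph{Case 1: $t(z)>t(x)$.} Let $p,q>\max(x,u)$. If $x\ne u$, order the variables as in $t^+$ or $t^-$, with $z$ below $q$ and the rest of $U$ above $p$. This shows that $C$ holds. Now let $x=u$ and $p<q$. By Lemma~\ref{lem:ll}, some tuple of $R_t$ has all of $U$ above $x$. Placing $U$ between $p$ and $q$ shows that $C$ holds. This contradicts Lemma~\ref{lem:hard}(a).

\emph{Case 2: $t(z)<t(x)$, and some $s\in R_t$ has $s(z)<s(x)$.} Let $p,q<\min(x,u)$. If $x\ne u$, use $t^+$ or $t^-$ as before, with $z$ below $q$ and the rest of $U$ above $p$. If $x=u$ and $p<q$, use $s$, and place all variables that lie below $x$ in $s$ between $p$ and $q$. In both situations $C$ holds, again contradicting Lemma~\ref{lem:hard}(a).

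\emph{Case 3: $t(z)<t(x)$, and all tuples of $R_t$ satisfy $z\ge x$.} Existentially quantify all variables except $x,u,q$ in $R\wedge z<q$. For $x\ne u$ the resulting formula holds for all $q$, as witnessed by $t^+$ or $t^-$. For $x=u$ it holds exactly when $q>x$. So it defines $L$, contradicting Lemma~\ref{lem:hard}(b).
\end{proof}

\subsection{The Remaining Cases}\label{ssect:last}

The outcome now depends on whether $E$ is definable.

\begin{proposition}\label{prop:T2}
If $E\notin\cl\Gamma$, then every $R\in\cl\Gamma$ satisfies {\rm (T2)}.
\end{proposition}

\begin{proof}
Choose $R\in\cl\Gamma$, $U$, and $A$ violating (T2), with $|A|$ minimal. Then $|A|\ge2$. Let $S$ be the least member of $\cM(R,U)$ that contains $A$, and replace $R$ by its projection to $S$. Closure under $\lex$ shows that $S$ is the only member of $\cM(R,S)$ that contains $A$. Next, identify any variables that $R$ forces to be equal. This does not involve $A$, whose singletons are min-sets. We arrive at the following situation:
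\begin{itemize}
\item $R\subseteq\Q^S$ contains the constant tuples and an injective tuple $g$;
\item $\{a\}\in\cM(R,S)$ for all $a\in A$;
\item the only member of $\cM(R,S)$ that contains $A$ is $S$, and $S\ne A$.
\end{itemize}
By Lemma~\ref{lem:ll}, the relation $R$ contains every injective tuple that begins with some elements of $A$, in any order, and continues in the order of $g$.

Suppose that $|A|\ge3$, and pick distinct $a,b\in A$. By minimality, $\{a,b\}\in\cM(R,S)$. For $c\in A\setminus\{a,b\}$, let $t$ have lowest level $\{c\}$ and second level $\{a,b\}$, and continue in the order of $g$. Then $t$ is a tie at $a$, and $R_t\ne\emptyset$. By Proposition~\ref{prop:T1}, the relation $R_t$ admits $\{c\}$. Hence identifying $a$ and $b$ gives a counterexample with a smaller set $A$. We conclude that $A=\{x,u\}$ has two elements.

Next we show that $\cl\Gamma$ contains $\le$. If $R$ misses some injective tuple, this follows from Lemma~\ref{lem:order}. Otherwise, let $t$ have highest level $\{x,u\}$ and all other levels singletons. It is a tie at $u$, and $R_t$ admits its highest level, so $t\in R$ by Proposition~\ref{prop:T1}. Identifying $x$ and $u$ therefore gives a relation that contains an injective tuple and the constant tuples, but no injective tuple with $x$ lowest. Again Lemma~\ref{lem:order} applies.

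Finally, let $W=S\setminus\{x,u\}$, pick $w_1\in W$, and existentially quantify $W$ in
\[
R\ \wedge\ q\le w_1\ \wedge\bigwedge_{w\in W}x\le w.
\]
For $x\ne u$ the formula holds, since $W$ can be placed above $x,u,q$ in the order of $g$. For $x=u$ the min-set on $S$ contains $A$, so all variables of $S$ are equal, and the formula holds exactly when $q\le x$. So it defines $E$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:E}
If $E\in\cl\Gamma$, then every $R\in\cl\Gamma$ is level-determined.
\end{proposition}

\begin{proof}
Suppose that $R$ admits a tuple $t\notin R$. An admitted tuple satisfies all equalities implied by $R$. After identifying variables, we may therefore assume that $R$ contains an injective tuple $g$. By closure under $\lex$ and~\eqref{eq:mono}, splitting a level of an admitted tuple into singletons in the order of $g$ gives an admitted tuple.

Choose $t$ with the fewest non-singleton levels. Then splitting one or more of these levels gives a tuple of $R$. There is at least one such level, by Lemma~\ref{lem:ll}.

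Recall that $E$ defines $\le$. For a non-singleton level $A$, let $x_A$ be its least element under $g$. To \emph{attach a switch} to $A$ means to introduce a new variable $u_A$, to add the constraints $x_A\le w$ and $E(x_A,u_A,w)$ for all $w\in A\setminus\{x_A\}$, and to quantify these $w$ existentially. If $u_A=x_A$, then all variables of $A$ must be equal. If $u_A\ne x_A$, then the new constraints allow $A$ to be split in the order of $g$.

Suppose that $A$ is the only non-singleton level. Let $R'$ be obtained from $R$ by attaching a switch to $A$, and let $t'$ be $t$ with the level $A$ replaced by $\{x_A,u_A\}$. Then $t'\notin R'$, and $t'$ is a tie at $u_A$. Since $R$ admits $A$, the relation $R'_{t'}$ is non-empty and admits $\{x_A,u_A\}$. This contradicts Proposition~\ref{prop:T1}.

So there are two non-singleton levels $A$ and $B$. Attach switches to both, and identify the variables within each of the other levels. The result is a relation $D(\bar c,u_A,u_B)$, where $\bar c$ lists one variable from each level of $t$ in increasing order. For strictly increasing $\bar c$, it is equivalent to $u_A\ne x_A\vee u_B\ne x_B$. This contradicts Lemma~\ref{lem:hard}(c).
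\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Assume that (3) and (4) fail. If $\Gamma$ or its dual is preserved by $\min$, $\mi$, or $\mx$, then (1) holds by Lemma~\ref{lem:ops}. Otherwise, by Propositions~\ref{prop:red} and~\ref{prop:M}, we may assume that $\lele$ preserves $\Gamma$ and that $\cl\Gamma$ contains $<$ and $M$. If $E\notin\cl\Gamma$, then $\Gamma$ is tame by Propositions~\ref{prop:T1} and~\ref{prop:T2}. If $E\in\cl\Gamma$, then (1) holds by Proposition~\ref{prop:E}, since the min-sets are closed under intersection.
\end{proof}

\section{Beyond Ord-Horn: Examples}\label{sect:ex}

The examples in this section show that both algorithms reach beyond the known tractable classes, and that tameness is easily lost.

\begin{example}
Let $R$ be the relation $x\ne y\vee x\ge z\vee x>w$ from the question in~\cite{RSW}. A tuple violates $R$ exactly when the level of $x$ contains $y$ but not $z$, and has all four variables in its upper set. Such a level is not admitted, so $R$ is level-determined. The min-sets on all four variables are the sets $A$ such that $x,y\in A$ implies $z\in A$, and all proper projections are full. These families are closed under intersection, and both properties persist under identification of variables. By Corollary~\ref{cor:levels}, $\Qcsp(\{R\})$ is in P. \qed
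\end{example}

\begin{example}\label{ex:tame}
Let $\Gamma_1$ consist of $M$, of $\le$, and of the relation $N$ defined by $x\ne y\vee u\ne v$. These relations are preserved by $\lele$~\cite{BKll}. The relation $N$ and its identifications are closed under splitting levels. So $N_t\ne\emptyset$ implies $t\in N$, which gives (T1), and lowering a subset of a min-set slightly gives (T2).

A tuple outside $M(x,y,z)$ stays outside when $x$ is lowered or when $y$ or $z$ is raised, so it is not a tie. The min-sets of $M$ on all three variables are the subsets of $\{y,z\}$, and its proper projections are full. So $M$ satisfies (T1) and (T2). The binary relations that occur are checked in the same way. Hence $\Gamma_1$ is tame, and $\Qcsp(\Gamma_1)$ is in P.

This language is not Ord-Horn, because $M$ misses an injective tuple but implies no inequality between distinct variables. Nor is $\Gamma_1$ or its dual preserved by $\min$, $\mi$, or $\mx$, because $N$ admits the tuples with $x=y<u=v$. \qed
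\end{example}

\begin{example}
Adding $L$ or $E$ to $\Gamma_1$ makes the QCSP coNP-hard, by Lemma~\ref{lem:hard}(b) and (c). In contrast, consider the relation $x\ne u\vee q<x$, the dual of $L$, which is also preserved by $\lele$. If $t$ lies outside this relation but some tuple of the relation is constant on the levels of $t$, then $x=u<q$ in $t$, and the lowest level $\{x,u\}$ is not admitted. So (T1) holds. The min-sets on all three variables are the sets that do not contain both $x$ and $u$, and the proper projections are full, so (T2) holds. Identifying variables gives only $<$, $\ne$, and the empty relation. Adding this relation to $\Gamma_1$ therefore keeps the QCSP in P. \qed
\end{example}

\section{Concluding Remarks}

We have shown that every temporal QCSP is in P or is hard for NP or coNP. The proof has two parts.
\begin{enumerate}
\item For an arbitrary temporal language, Theorem~\ref{thm:levels} reduces the question whether Eve can force an admitted play to polynomially many Boolean games. This solves the QCSP for languages preserved by $\min$, $\mi$, or $\mx$ and, after two further tests, for tame languages.
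\item For every other language outside the Ord-Horn fragment, the classification yields a hardness proof, unless the dual language is covered by the first part.
\end{enumerate}

All temporal QCSPs lie in PSPACE, since a position of the game is described by a weak order on the variables. Our reductions use at most three blocks of quantifiers, and we have not determined the exact complexity of the hard cases. Among equality languages and positive languages, only NP-complete and PSPACE-complete problems occur on the hard side~\cite{ZMW,CW1,CW2}. This suggests the next step.

\begin{question}
Is every temporal QCSP in P, NP-complete, coNP-complete, or PSPACE-complete?
\end{question}

\end{document}
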